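# The Duistermaat-Heckman formula without finiteness or semiboundedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We prove a Duistermaat-Heckman formula for torus actions whose moment map has a proper component. This component may be unbounded on both sides, and the fixed point set may have infinitely many components. We then show that properness of the moment map itself guarantees the formula exactly when the torus is a circle or the complexity is at most one. In particular it does so up to dimension six, while in dimension eight there is a counterexample of finite volume with no fixed points.*

## 0. Introduction

Let $(M,\omega)$ be a connected symplectic manifold of dimension $2n$ with an effective Hamiltonian action of a torus $T$ of dimension $r\ge1$. The *complexity* of the action is $n-r$. Write $\Phi\colon M\to\mathfrak t^*$ for the moment map, $\Phi_\zeta=\langle\Phi,\zeta\rangle$ for its components, $F$ for the fixed point set, and $\beta=\omega^n/((2\pi)^nn!)$. For compact $M$, the formula of Duistermaat and Heckman [DH] reads
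$$\int_M e^{-\Phi_\zeta}\beta=\sum_{Z\subset F}c_Z(\zeta),\qquad \zeta\in\mathfrak t^{\mathbb C}\text{ regular}.\tag{0.1}$$
The sum runs over the components of $F$. An isolated point $p$ with weights $\alpha_1,\dots,\alpha_n$ contributes $e^{-\Phi_\zeta(p)}/\prod_i\alpha_i(\zeta)$.

Prato and Wu [PW], whose variable is $\sqrt{-1}\,\zeta$, extend (0.1) to non-compact $M$. They make four assumptions: some component $\Phi_{\xi_0}$ is proper; it is bounded on one side; $F$ is finite; and $\operatorname{Re}\zeta$ lies in the cone of those $\eta$ for which $\Phi_\eta$ is proper and bounded below. They point out that $F$ need only be compact; see also [Ma].

Later work has mostly concerned the measure $\Phi_*\beta$. Given a proper component that is bounded below, Karshon [K2] and Guillemin, Ginzburg and Karshon [GGK] extend the decomposition of this measure found in [GLS] to arbitrary $F$. Termwise integration then gives (0.1) if $\operatorname{Re}\zeta$ lies in the above cone and the series converges absolutely at the real point $\operatorname{Re}\zeta$. Paradan [P1] and Harada and Karshon [HK] treat general proper moment maps, but localize on a set larger than $F$. Libine [L] proves a distributional version of (0.1) for proper $\Phi$, assuming subanalytic data, compact $F$, and a condition that excludes zeros at infinity.

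Here we keep only the first of the four assumptions. We show that (0.1) then holds whenever both sides converge absolutely, provided that $\operatorname{Re}\zeta$, $\operatorname{Im}\zeta$ and $\xi_0$ are linearly dependent (Theorem 2.1). This range contains every real $\zeta$, whether or not $\Phi_\zeta$ is proper, and every purely imaginary $\zeta$. It also contains the whole range of [PW], and every $\zeta$ when $r\le2$.

One would like to assume only that $\Phi$ is proper, and to conclude that (0.1) holds wherever both sides converge absolutely. We settle this question for each rank and complexity. The answer is yes if $r=1$ or $n-r\le1$, and also for all Kähler manifolds (Theorem 3.1). It is no for every other pair $(r,n-r)$ (Theorem 3.3). The basic counterexample is an eight-manifold with a $T^2$-action that has no fixed points, although $\Phi$ is proper and the integral converges for all $\zeta$. Thus the remaining assumption of [PW] cannot be weakened to properness of $\Phi$.

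Section 1 sets up the fixed point series and its boundary correction. Section 2 proves the formula by combining an estimate that is uniform in the weights with an analytic continuation. Section 3 deals with proper moment maps. Section 4 constructs the counterexample, as well as an example in which the formula holds although the moment map is surjective. The appendix supplies an approximation result for ridge functions.

## 1. Preliminaries

Throughout, $\Phi$ is proper. This is automatic if one of its components is.

### 1.1 Proper components and regular elements

We use the convexity theorem for proper moment maps [HNP]: the image $\Delta=\Phi(M)$ is closed and convex, the fibers are connected, and $\Phi\colon M\to\Delta$ is open.

**Lemma 1.1.** *If $\Phi_{\xi_0}$ is proper, then $|\Phi|\le C(1+|\Phi_{\xi_0}|)$ for some $C$. Consequently $\Phi_\xi$ is proper for all real $\xi$ near $\xi_0$.*

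*Proof.* Otherwise there are points of $\Delta$ tending to infinity whose directions converge to a unit vector $v$ with $\langle v,\xi_0\rangle=0$. Being closed and convex, $\Delta$ contains a ray of direction $v$. This ray lies in the image of a single level set of $\Phi_{\xi_0}$, which is compact, a contradiction. $\Box$

**Definition 1.2.** An element $\zeta\in\mathfrak t^{\mathbb C}$ is *regular* if the complex vector field $\zeta_M$ vanishes only on $F$. Equivalently, $\zeta\notin\mathfrak t_x^{\mathbb C}$ for all $x\notin F$, where $\mathfrak t_x$ is the isotropy algebra.

There are countably many isotropy algebras, so almost every real $\zeta$ is regular. No normal weight of $F$ vanishes at a regular $\zeta$.

Suppose that some component of $\Phi$ is proper and bounded below. On each component of the zero set of $\zeta_M$, its minimum set is a compact Hamiltonian $T$-manifold, and hence meets $F$. In this case, therefore, regularity is equivalent to the non-vanishing of the weights, which is the definition in [PW].

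### 1.2 The fixed point series and the boundary term

The components $Z$ of $F$ are compact and form a locally finite family. Split the normal bundle of $Z$ into weight bundles $V_\alpha$, and let $\sum_l s_l(V_\alpha)$ be the inverse of the total Chern class. The contribution of $Z$ is
$$c_Z(\zeta)=e^{-\Phi_\zeta(Z)}\int_Ze^{\omega/2\pi}\prod_\alpha\sum_{l\ge0}\frac{s_l(V_\alpha)}{\alpha(\zeta)^{\operatorname{rk}V_\alpha+l}}.$$
Expand the products, and collect terms that have the same exponential and proportional denominators. The right side of (0.1) becomes
$$\sum_{j\in J}c_j(\zeta),\qquad c_j(\zeta)=\frac{a_j\,e^{-\langle\mu_j,\zeta\rangle}}{\alpha_{j1}(\zeta)\cdots\alpha_{jm_j}(\zeta)},\qquad m_j\le n.\tag{1.1}$$
Here the $\alpha_{ji}$ are weights, $\mu_j\in\Phi(F)$, and each bounded set contains $\mu_j$ for only finitely many $j$.

**Definition 1.3.** The fixed point series *converges absolutely* at a regular $\zeta$ if $\sum_j|c_j(\zeta)|<\infty$.

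This always holds if $F$ is compact. If $F$ is discrete, it holds as soon as $\sum_{p\in F}|c_p(\zeta)|<\infty$.

Let $Y$ be a compact oriented invariant hypersurface disjoint from $F$. Let $U_Y$ be the set of $\zeta$ for which $\zeta_M$ has no zero on $Y$. It is the complement of finitely many proper complex subspaces, and it contains all regular elements. Put $d_\zeta=d-\iota(\zeta_M)$; our sign convention is $d_\zeta(\omega-\Phi_\zeta)=0$. For $\zeta\in U_Y$, choose an invariant complex 1-form $\theta$ on $Y$ with $\theta(\zeta_M)$ nowhere zero, and set
$$B_Y(\zeta)=(2\pi)^{-n}\int_Y\theta\wedge(d_\zeta\theta)^{-1}\wedge e^{\omega-\Phi_\zeta}.\tag{1.2}$$
For two choices of $\theta$, the forms $u_i=\theta_i(d_\zeta\theta_i)^{-1}$ satisfy $u_2-u_1=d_\zeta(u_1u_2)$. So $B_Y$ does not depend on the choice. It is holomorphic on $U_Y$, because one $\theta$ serves for all nearby $\zeta$.

**Lemma 1.4.** *Let $N\subset M$ be a compact invariant domain with smooth boundary $Y$ disjoint from $F$. For regular $\zeta$,*
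$$\int_Ne^{-\Phi_\zeta}\beta=\sum_{Z\subset N}c_Z(\zeta)+B_Y(\zeta).$$

*Proof.* This is the argument of [BV], applied with a boundary as in [PW]. For real regular $\zeta$, take $\theta$ dual to $\zeta_M$ in an invariant metric. Off $F$, the integrand of (1.2) is a $d_\zeta$-primitive of $e^{\omega-\Phi_\zeta}$. Apply Stokes' theorem outside small tubes around the components $Z$. By the standard local computation, the tube around $Z$ contributes $c_Z(\zeta)$ in the limit. The identity extends by analytic continuation to all $\zeta\in U_Y$ at which the finitely many weights involved are non-zero. $\Box$

## 2. The formula in the presence of a proper component

**Theorem 2.1.** *Suppose that $\Phi_{\xi_0}$ is proper. Let $\zeta$ be regular, with $\operatorname{Re}\zeta$, $\operatorname{Im}\zeta$ and $\xi_0$ linearly dependent. If the integral and the fixed point series converge absolutely at $\zeta$, then*
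$$\int_Me^{-\Phi_\zeta}\beta=\sum_{j\in J}c_j(\zeta).$$

Convergence is assumed only at the point $\zeta$. The range of [PW] is obtained by taking $\xi_0=\operatorname{Re}\zeta$.

*Proof.* We may assume that $M$ is non-compact, so $\xi_0\neq0$. Write $\zeta=z_0\xi_0+z_1\xi_1$ with $z_0,z_1\in\mathbb C$, $z_1\ne0$, and $\xi_1\in\mathfrak t$ possibly zero. By Lemma 1.1 we may replace $\xi_0$ by $\xi_0+\epsilon\xi_1$ for small $\epsilon$. This changes $z_1$ into $z_1-\epsilon z_0$. We can therefore arrange that $\operatorname{Re}z_1\ne0$ or $\operatorname{Re}z_0=0$. The line
$$L=-z_0+\mathbb Rz_1\subset\mathbb C$$
is then either non-vertical or equal to the imaginary axis.

If $\alpha\in\mathfrak t^*$ and $\alpha(\xi_0)\ne0$, then $\alpha(\zeta+z\xi_0)=\alpha(\xi_0)(z-l)$ for some $l\in L$. Hence, for every $\alpha\in\mathfrak t^*$ and $z\notin L$,
$$|\alpha(\zeta)|\le K(z)\,|\alpha(\zeta+z\xi_0)|,\qquad K(z)=1+\frac{|z|}{\operatorname{dist}(z,L)}.\tag{2.1}$$
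Applying this to all $\alpha$ that annihilate a given $\mathfrak t_x$, we see that $\zeta+z\xi_0$ is regular for $z\notin L$.

Let $H=\Phi_{\xi_0}$, choose a regular value $a$, and put $N=\{H\ge a\}$ and $Y=\partial N$. Let $J_N$ be the set of indices coming from fixed points in $N$. For $j\in J_N$, $\operatorname{Re}z>0$ and $z\notin L$, inequality (2.1) gives
$$|c_j(\zeta+z\xi_0)|\le e^{-a\operatorname{Re}z}K(z)^n|c_j(\zeta)|.\tag{2.2}$$
Also $|e^{-zH}|\le e^{-a\operatorname{Re}z}$ on $N$. So the function
$$G(z)=\int_Ne^{-\Phi_\zeta-zH}\beta-\sum_{j\in J_N}c_j(\zeta+z\xi_0)-B_Y(\zeta+z\xi_0)$$
is holomorphic on $D=\{\operatorname{Re}z>0\}\setminus L$, and its integral and series converge absolutely there.

Suppose that $\operatorname{Re}z$ is large, and let $\eta=\operatorname{Re}(\zeta+z\xi_0)$. By Lemma 1.1, $\Phi_\eta$ is proper and bounded below on $N$. Moreover $\eta\in U_Y$, because $U_Y$ is an open cone containing $\xi_0$. Lemma 2.2 below gives $G(z)=0$. By our choice of $L$, each component of $D$ contains points of arbitrarily large real part. Therefore $G=0$ on $D$.

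Now let $z\to0$ along a ray in the right half-plane that is not parallel to $L$. Then $K(z)$ stays bounded, whether or not $0\in L$. Dominated convergence and (2.2) yield
$$\int_Ne^{-\Phi_\zeta}\beta=\sum_{j\in J_N}c_j(\zeta)+B_Y(\zeta).\tag{2.3}$$
The same argument with $-\xi_0$ proves (2.3) for $\{H\le a\}$, whose boundary is $Y$ with the opposite orientation. Adding the two identities cancels the boundary terms. $\Box$

Fix a smooth non-increasing function $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$.

**Lemma 2.2.** *Let $N$ be either $M$ or a set $\{H\ge a\}$ as above, and let $Y=\partial N$. Let $\zeta$ be regular with real part $\eta\in U_Y$, and suppose that $h=\Phi_\eta$ is proper and bounded below on $N$. Then there are numbers $w_j(R)$ such that*
$$\lim_{R\to\infty}\Big(\int_N\chi(h-R)e^{-\Phi_\zeta}\beta-\sum_{j\in J_N}w_j(R)c_j(\zeta)\Big)=B_Y(\zeta).$$
*They are bounded by a constant depending only on $n$ and $\chi$, vanish if $\langle\mu_j,\eta\rangle\ge R+1$, and tend to $1$ as $R\to\infty$. In particular, (2.3) holds if its integral and series converge absolutely.*

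*Proof.* For a weight $\alpha$ with $\alpha(\eta)\neq0$, put $\lambda=\alpha(\zeta)/\alpha(\eta)$, and let $E_\alpha$ be the measure $\lambda e^{-\lambda u}du$ on $[0,\infty)$. Note that $\operatorname{Re}\lambda=1$. If $\alpha(\eta)=0$, put $E_\alpha=\delta_0$. In both cases $E_\alpha$ is a finite complex measure with Laplace transform
$$\int e^{-su}\,dE_\alpha(u)=\frac{\alpha(\zeta)}{\alpha(\zeta+s\eta)},\qquad s\ge0.$$
Thus $c_j(\zeta+s\eta)$ is the Laplace transform of $c_j(\zeta)\nu_j$, where
$$\nu_j=\delta_{\langle\mu_j,\eta\rangle}*E_{\alpha_{j1}}*\cdots*E_{\alpha_{jm_j}}.$$

Boundary terms have a similar description. Let $Y'$ be a hypersurface as in Section 1.2, with $\eta\in U_{Y'}$. Choose $\theta$ real with $\theta(\eta_M)=1$. The function $\lambda=\theta(\zeta_M)$ has real part $1$, and
$$e^{-sh}(d_{\zeta+s\eta}\theta)^{-1}=-\sum_l(d\theta)^l\int_0^\infty e^{-s(h+u)}\frac{u^l}{l!}e^{-\lambda u}\,du.$$
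So $B_{Y'}(\zeta+s\eta)$ is the Laplace transform of a finite measure $\nu_{Y'}$ supported in $[\min_{Y'}h,\infty)$.

Let $b$ be a regular value of $h$ that exceeds its values on $Y$. Apply Lemma 1.4 to $N\cap\{h\le b\}$ at the regular elements $\zeta+s\eta$, $s\ge0$, and invert the Laplace transform. The upper boundary contributes nothing on $(-\infty,b)$. Since $b$ can be taken arbitrarily large,
$$h_*\big(e^{-\Phi_\zeta}\beta|_N\big)=\nu_Y+\sum_{j\in J_N}c_j(\zeta)\nu_j,\tag{2.4}$$
where the sum is locally finite. This is a one-variable form of the decomposition in [GLS, K2, GGK].

Integrate $\chi(t-R)$ against (2.4), and set $w_j(R)=\int\chi(t-R)\,d\nu_j(t)$. The finite measures $\nu_j$ and $\nu_Y$ have integrals $1$ and $B_Y(\zeta)$ respectively. This proves every assertion except the uniform bound.

The total variation of $E_\alpha$ is $|\lambda|$, which is not bounded in terms of $n$. We therefore integrate by parts:
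$$\int_0^\infty\psi(t+u)\lambda e^{-\lambda u}du=\psi(t)+\int_0^\infty\psi'(t+u)e^{-\lambda u}du.$$
Since $\operatorname{Re}\lambda=1$, the $C^l$ norm of this function is at most $2\|\psi\|_{C^{l+1}}$. Using this at most $n$ times gives $|w_j(R)|\le2^n\|\chi\|_{C^n}$. $\Box$

With $N=M$, the lemma also gives a summation method when the series diverges. In the real case it takes a simple form.

**Corollary 2.3.** *Let $\eta$ be real and regular, with $\Phi_\eta$ proper and bounded below. If the series converges absolutely at $\eta$, so does the integral. If the integral converges and $F$ is discrete, then, with no assumption on the series,*
$$\int_Me^{-\Phi_\eta}\beta=\lim_{R\to\infty}\sum_{p\in F}\chi\big(\Phi_\eta(p)/R\big)\,c_p(\eta).$$

*Proof.* The first claim follows from Lemma 2.2 by monotone convergence. For the second, integrate $(1-d/dt)^n[\chi(t/R)]$ against (2.4). This function tends boundedly to $1$. Every $\lambda$ equals $1$, and averaging over translates against $e^{-u}du$ inverts $1-d/dt$. $\Box$

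## 3. Proper moment maps

We now ask what survives when only $\Phi$ is assumed proper. Let $k=n-r$.

### 3.1 Circles, low complexity and Kähler manifolds

**Theorem 3.1.** *Let $\Phi$ be proper. Assume that $r=1$, or that $k\le1$, or that $\omega$ is Kähler for an invariant complex structure. Then (0.1) holds at every regular $\zeta$ at which both sides converge absolutely. In particular, this is so whenever $\dim M\le6$.*

*Proof.* For $r=1$ this is Theorem 2.1. In the other cases, the next proposition allows us to apply that theorem with $\xi_0=\operatorname{Re}\zeta$. $\Box$

**Proposition 3.2.** *Let $\Phi$ be proper, with $k\le1$ or $M$ Kähler as above. If $\eta\in\mathfrak t$ and $\int_Me^{-\Phi_\eta}\beta<\infty$, then $\Phi_\eta$ is proper and bounded below.*

*Proof.* Let $f$ be the density of $\Phi_*\beta$. If $k=0$, it is a positive constant on $\Delta$. For $k\ge1$, we recall the argument of Graham [G] (see also [CK]), which shows that $f^{1/k}$ is concave along generic segments in the interior of $\Delta$.

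Near a regular value $\mu$, [DH] gives
$$f(\mu+tv)=\text{const}\cdot\int_{M_\mu}(\omega_\mu+tc)^k.$$
Here $M_\mu$ is the reduced space, a compact connected orbifold, and $c$ is a curvature class of $\Phi^{-1}(\mu)\to M_\mu$. For $k=1$ this expression is affine. In the Kähler case $c$ has type $(1,1)$, and the Hodge index inequality gives $kff''\le(k-1)f'^2$. In either case $f^{1/k}$ is concave near $\mu$.

Next let $\mu$ be a generic point of an interior wall $\{\ell=0\}$, where $\ell\circ\Phi$ generates a circle $S$. By the jump formula [P2, Theorem A and §2.4], the polynomial for $f$ on the side $\ell>0$ minus that on the side $\ell<0$ is a sum of terms
$$\frac{V}{w_1\cdots w_m}\,\ell^{m-1}+O(\ell^m),\qquad V(\mu)>0.$$
There is one term for each component of $M^S$ over $\mu$, and $w_1,\dots,w_m$ are its normal weights. These weights have both signs, since $\Phi$ is open onto $\Delta$. Hence $m\ge2$, and $w_1w_2<0$ if $m=2$. So $f$ is continuous across the wall, and its derivative can only jump downwards.

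The presence of both signs also shows that $\Phi^{-1}(\mu)$ contains points at which $\Phi$ is a submersion. Thus $f(\mu)>0$, and concavity of $f^{1/k}$ persists across the wall.

If the conclusion of the proposition fails, some sublevel set of $\langle\cdot,\eta\rangle$ on $\Delta$ is unbounded. Then $\Delta+\mathbb R_+v\subset\Delta$ for some $v\neq0$ with $\langle v,\eta\rangle\le0$. On almost every interior ray of direction $v$, the function $f$ is constant or $f^{1/k}$ is positive and concave. So $f$ is non-decreasing along these rays, and the integral diverges by Fubini's theorem. $\Box$

### 3.2 The remaining cases

**Theorem 3.3.** *There is a connected symplectic eight-manifold with an effective Hamiltonian $T^2$-action, with proper moment map and no fixed points, such that the density $f$ of $\Phi_*\beta$ satisfies*
$$\tfrac12e^{-|x|^2}<f(x)<\tfrac32e^{-|x|^2},\qquad x\in\mathbb R^2.\tag{3.1}$$
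*More generally, for all $r\ge2$ and $k\ge2$ there is an example of rank $r$ and complexity $k$ with $\Phi$ proper and $F$ empty, for which the integral converges on a non-empty open set of real $\zeta$. Formula (0.1) fails at every regular point of that set.*

*Proof.* Proposition A.3 provides a function satisfying (3.1), and Proposition 4.1 realizes it on an eight-manifold without fixed points. For the general case, multiply by $\mathbb C^{r-2}$ with its standard torus action, and by a compact connected symplectic manifold of dimension $2k-4$ with trivial action. The integral is finite and positive for real $\zeta$ whose last $r-2$ coordinates are positive. The sum is empty. $\Box$

We do not know whether the linear dependence in Theorem 2.1 can be omitted. By the results above, this question concerns only non-Kähler manifolds with $r\ge3$ and $k\ge2$, at elements $\zeta$ whose real and imaginary parts are independent.

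## 4. A construction over the four-torus

Let $r=1$ or $2$, $T=(\mathbb R/2\pi\mathbb Z)^r$ and $\mathfrak t^*=\mathbb R^r$. Write $t_+=\max(t,0)$. A *wall datum* is a triple $(\ell,b,p)$ of the following kind:

- $\ell(x)=\langle x,v\rangle-d$, with $v\in\mathbb Z^r$ primitive and $d\in\mathbb R$;
- $p$ is a positive integer;
- $b$ is an affine function with integer coefficients, positive on $\{\ell=0\}$ if $p=1$ and on $\{\ell\ge0\}$ if $p>1$.

**Proposition 4.1.** *Let $(\ell_j,b_j,p_j)$ be a sequence of wall data whose half-spaces $\{\ell_j\ge0\}$ form a locally finite family. Suppose that*
$$f(x)=1+|x|^2-\sum_j\frac{\ell_j(x)_+\,b_j(x)}{p_j}\tag{4.1}$$
*is everywhere positive. Then $f$ is the density of $\Phi_*\beta$ for an effective Hamiltonian $T$-action with proper moment map on a connected manifold of dimension $2r+4$. All stabilizers have dimension at most one.*

We start from the family of forms on the four-torus used by Karshon [K1]. We change the Euler class along tori fixed by circles, as in McDuff's example [Mc]. The tori belonging to different walls will be disjoint, so that walls can cross without producing fixed points.

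*Proof.* **Step 1: the initial space.** Let $X=(\mathbb R/\mathbb Z)^4$, with coordinates $s,y_0,y_1,y_2$ and volume form $\mathrm{vol}=ds\wedge dy_0\wedge dy_1\wedge dy_2$. With indices modulo $3$, put
$$\sigma_i=ds\wedge dy_i+dy_{i+1}\wedge dy_{i+2},\qquad\sigma_x=\sigma_0+x_1\sigma_1+x_2\sigma_2,$$
where $x_2=0$ if $r=1$. Identify an affine function $b(x)=b^0+b^1x_1+b^2x_2$ with its vector of coefficients. Then
$$\tfrac12\sigma_x^2=(1+|x|^2)\,\mathrm{vol},\qquad\sigma_x\wedge ds\wedge(b\cdot dy)=b(x)\,\mathrm{vol}.\tag{4.2}$$
Take a principal $T$-bundle over $X$ with a connection $A$ of curvature $(2\pi\sigma_i)_{1\le i\le r}$. Let $P$ be its pull-back to $\mathbb R^r\times X$. The closed form $\omega_P=2\pi\sigma_0+d\langle x,A\rangle$ has moment map $x$ and reduced forms $2\pi\sigma_x$.

**Step 2: a model for one wall.** Let the circle act on $\mathbb C^2$ with weights $(p,-1)$, and put
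$$t=\tfrac12(p|z|^2-|w|^2),\qquad u=zw^p,\qquad\varphi=-\arg w,\qquad\Gamma=\{t\ge0,\ u=0\}.$$
The map $(t,u)$ is proper. The map $(t,u,\varphi)$ is an equivariant diffeomorphism from $\{w\ne0\}$ onto $((\mathbb R\times\mathbb C)\setminus\Gamma)\times S^1$. In these coordinates the standard symplectic form is $d(t\,d\varphi+\frac12|z|^2d\arg u)$.

Regard a small disc $D$ about $0\in\mathbb C$ as a subset of $\Sigma=(\mathbb R/\mathbb Z)^2$. Use the diffeomorphism above to glue $\{u\in D\}\subset\mathbb C^2$ to $((\mathbb R\times\Sigma)\setminus\Gamma)\times S^1$. This gives a four-manifold $Q$ with a circle action and a proper invariant map $(t,u)\colon Q\to\mathbb R\times\Sigma$.

Choose a cutoff $\rho(t,u)$ equal to $1$ near $\Gamma$ and supported in $[-1,\infty)\times D$. The 1-form $\gamma=\frac12\rho|z|^2d\arg u$ is smooth on $(\mathbb R\times\Sigma)\setminus\Gamma$. The form $\omega_Q=dt\wedge d\varphi+d\gamma$ extends to a closed invariant form on $Q$. It has moment map $t$ and is standard near $\{w=0\}$.

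Write the restriction of $d\gamma$ to a level of $t$ as $2\pi\kappa(t,u)\,du_1\wedge du_2$. Stokes' theorem gives
$$\int_\Sigma\kappa(t,\cdot)=-t_+/p.\tag{4.3}$$
Differentiating $|u|^2=|z|^2|w|^{2p}$ at fixed $t$ gives, near $\Gamma$,
$$2\pi\kappa=\big(|w|^{2p}+p^2|z|^2|w|^{2p-2}\big)^{-1}.$$
So $\kappa$ extends continuously to $\mathbb R\times\Sigma$, with values in $(-\infty,+\infty]$. It is infinite exactly on a set $\Gamma'$, which is $\{(0,0)\}$ for $p=1$ and $\Gamma$ for $p>1$. Over $\Gamma'$ we have $du=0$. Elsewhere $Q$ is a principal circle bundle.

**Step 3: inserting the walls.** Attach the index $j$ to the objects of Step 2 for $p=p_j$. Choose distinct points $s_j\in\mathbb R/\mathbb Z$ and define submersions
$$u_j=(s-s_j,\ b_j\cdot y)\colon X\to\Sigma,\qquad g_j=(\ell_j,u_j)\colon\mathbb R^r\times X\to\mathbb R\times\Sigma.$$
The closed sets $g_j^{-1}(\Gamma)$ are disjoint and form a locally finite family. Let $O$ be the complement of their union, and let $O_j=O\cup g_j^{-1}(\Gamma)$. These sets are open. Define
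$$M_j=\{(m,q)\in P|_{O_j}\times Q_j:\ g_j(m)=(t,u)(q)\}\big/S^1,$$
where $\vartheta\in S^1$ acts by $(\exp(-\vartheta v_j)m,\ \vartheta q)$. This action is free because $v_j$ is primitive. Its generator contracts with $\omega_P+\omega_{Q_j}$ to give $d\ell_j-dt=0$, so this form descends to $M_j$. Over $O$, the slice $\varphi=0$ identifies $M_j$ with $P|_O$, and the form with $\omega_P+g_j^*d\gamma_j$.

Glue the $M_j$ along $P|_O$. The result is a $T$-manifold $M$ with a proper map to $\mathbb R^r\times X$, in which $M_j$ is the preimage of $O_j$. It is connected, since $P|_O$ is connected and dense. Stabilizers in $M_j$ lie in the circle $\exp(\mathbb Rv_j)$. The locally finite sum
$$\omega'=\omega_P+\sum_jg_j^*d\gamma_j$$
extends to a closed invariant form on $M$, with proper moment map $\Phi=x$.

Call a point of $M$ *singular* if it lies over some $g_j^{-1}(\Gamma_j')$. Away from these points $M$ is a principal $T$-bundle over its image in $\mathbb R^r\times X$. There $\omega'$ is non-degenerate exactly where its reduced form $\omega'_x$ is. The added terms are multiples of $ds$ on each $\{x\}\times X$, so (4.2) gives
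$$\tfrac12(\omega_x'/2\pi)^2=\Pi\,\mathrm{vol},\qquad\Pi=1+|x|^2+\sum_jb_j(x)\,\kappa_j\circ g_j.$$
The function $\Pi$ is continuous with values in $(-\infty,+\infty]$, because $b_j>0$ wherever $\kappa_j\circ g_j$ is infinite. By (4.3), its integral over $\{x\}\times X$ is $f(x)$.

**Step 4: making $\Pi$ positive.** Fix $x^0$. Only finitely many $j$ contribute near $x^0$. For each of them, the function $G_j=b_j(x^0)\kappa_j(\ell_j(x^0),\cdot)$ on $\Sigma$ is integrable, and continuous with values in $(-\infty,+\infty]$. So it has a smooth minorant $m_j$ with $\int m_j>\int G_j-\epsilon$. Choose a 1-form $\tau_j$ on $\Sigma$ with
$$b_j(x^0)\,d\tau_j=2\pi\Big(\int_\Sigma m_j-m_j\Big)du_1\wedge du_2,$$
taking $m_j=0$ and $\tau_j=0$ if $b_j(x^0)=0$.

Let $\tau=\sum_ju_j^*\tau_j$. Adding $d\tau$ to $\omega'$ replaces $G_j$ by $G_j-m_j+\int m_j$, which exceeds $\int G_j-\epsilon$. Since $f(x^0)>0$, for small $\epsilon$ the new $\Pi$ is positive over $x^0$. By compactness of $X$, it is positive over a neighborhood of $x^0$.

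Take a partition of unity $\chi_i(x)$ subordinate to such neighborhoods, with corresponding forms $\tau^{(i)}$, and set
$$\omega=\omega'+d\sum_i\chi_i(x)\tau^{(i)}.$$
The moment map is unchanged. Terms containing $d\chi_i$ vanish on its levels, and $\Pi$ depends affinely on the corrections. Thus the function $\Pi$ of $\omega$ is a convex combination of positive functions. Its fiber integrals are still $f$.

**Step 5: the singular points.** Let $[m,q]\in M_j$ be singular. Since $du=0$ at $q$, the space $\ker d\Phi$ lifts to
$$\{V\in T_mP:\ dx(V)=0,\ du_j(V)=0\}\oplus\ker dt_q.$$
The form $ds$ vanishes on this space. So $\omega$ restricts to the sum of $2\pi\sigma_x$ and the standard form of $\mathbb C^2$. By (4.2), $\sigma_x$ is non-degenerate on the plane $\ker du_j\subset TX$, because $b_j(x)>0$. Therefore the kernel of $\omega|_{\ker d\Phi}$ is the tangent space of the $T$-orbit.

Any vector in $\ker\omega$ lies in $\ker d\Phi$. It thus equals $\xi_M$ for some $\xi\in\mathfrak t$, and then $d\Phi_\xi=0$ at our point. If $q\neq(0,0)$, then $d\Phi$ is onto, so $\xi=0$. If $q=(0,0)$, the image of $d\Phi$ is $v_j^\perp$. Then $\xi\in\mathbb Rv_j$, and again $\xi_M$ vanishes at the point.

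Hence $\omega$ is symplectic, and $\Phi_*\beta$ has density $\int_X\Pi\,\mathrm{vol}=f$. $\Box$

The same construction shows that Theorem 2.1 applies in situations where the cone of [PW] is empty.

**Example 4.2.** Let $r=1$. Take the wall data $(x,3,2)$ and $(x-j,\ 2(x-j)+5,\ 2^{j+1})$ for $j\ge1$, together with their images under $x\mapsto-x$. The polynomial $q(y)=y^2-\frac32y+1$ is positive, and $q(y)-2q(y+1)=-y^2-\frac52y$. It follows that
$$f(x)=2^{-j}q(|x|-j)>0\qquad\text{for }j\le|x|\le j+1.$$
We obtain a six-manifold of finite volume. Its moment map is proper and onto $\mathbb R$, and it has infinitely many fixed tori.

By (2.4), a term $ae^{-\mu\zeta}\zeta^{-m}$ of the series corresponds to a jump $a(x-\mu)^{m-1}/(m-1)!$ of $f$ at $\mu$. Both sides of (0.1) converge absolutely for $|\operatorname{Re}\zeta|<\log2$, $\zeta\ne0$, and the formula reads
$$\int_Me^{-\zeta\Phi}\beta=-\frac3{\zeta^2}+\sum_{j\ge1}2^{-j}\Big(\frac{4\sinh j\zeta}{\zeta^3}-\frac{5\cosh j\zeta}{\zeta^2}\Big).$$
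As $\zeta\to0$ the right side tends to $7/3=\int f$, the volume of $M$.

## A. Appendix: locally finite sums of ridge functions

Let $B_R\subset\mathbb R^2$ be the closed disc of radius $R\ge0$ about the origin. We use Helgason's support theorem [He, Chap. I, Theorem 2.6] in the following form. For $R>0$, a smooth compactly supported function whose integral vanishes on every line missing $B_R$ is supported in $B_R$. The duality between ridge functions and the Radon transform used below is classical, and the final induction is modeled on Carleman's approximation theorem.

**Lemma A.1.** *Let $0\le R<R'$. A continuous function on $B_{R'}$ that vanishes on $B_R$ is a uniform limit of linear combinations of functions $\ell_+$, with $\ell$ affine, non-constant and negative on $B_R$.*

*Proof.* By the Hahn-Banach theorem, it suffices to show that a signed measure $\nu$ on $B_{R'}$ annihilating these functions is supported in $B_R$. For a unit vector $e$ and $d>R$, we have $\int(\langle x,e\rangle-d)_+\,d\nu=0$. Differentiating twice in $d$ shows that the push-forward of $\nu$ under $\langle\cdot,e\rangle$ vanishes on $(R,\infty)$.

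Convolve $\nu$ with a mollifier supported in $B_\epsilon$. The result has zero integral on every line missing $B_{R+\epsilon}$, and so is supported in that disc. Let $\epsilon\to0$. $\Box$

Call $-\ell_+b$ a *wall function* if $(\ell,b,1)$ is a wall datum. Its *half-plane* is $\{\ell\ge0\}$.

**Lemma A.2.** *Lemma A.1 remains true with the linear combinations replaced by finite sums of wall functions whose half-planes miss $B_R$.*

*Proof.* It suffices to approximate $a\ell_+$, where $a\in\mathbb R$ and $\ell<0$ on $B_R$. After a small perturbation and a rescaling, we may take $\ell=\langle x,v\rangle-d$ with $v$ primitive and $d$ rational. For each positive integer $m$, the function $-m\ell_+$ is a wall function. So we may assume $a>0$.

Let $m$ be a large integer with $md\in\mathbb Z$, and put $\delta=a/2m$. Then $(\ell+\delta,-m\ell,1)$ and $(\ell-\delta,m\ell,1)$ are wall data, and their half-planes miss $B_R$. The sum of their wall functions is
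$$m\ell\big((\ell+\delta)_+-(\ell-\delta)_+\big).$$
This equals $a\ell_+$ for $|\ell|\ge\delta$. Elsewhere it differs from $a\ell_+$ by at most $m\delta^2/4=a^2/16m$. $\Box$

**Proposition A.3.** *There is a function $f$ on $\mathbb R^2$ of the form (4.1), with all $p_j=1$ and a locally finite family of half-planes, that satisfies (3.1).*

*Proof.* Let $g=e^{-|x|^2}$ and $f_0=1+|x|^2$. We construct continuous functions $f_i$ with $|f_i-g|<g/2$ on $B_i$. The inequality holds for $i=0$.

Given $f_i$, choose a continuous function $\psi\colon\mathbb R^2\to[0,1]$ that is $0$ on $B_i$ and $1$ on the closed set $\{|f_i-g|\ge g/2\}$. Then $h=\psi\,(g-f_i)$ vanishes on $B_i$, and $|f_i+h-g|<g/2$ everywhere. By Lemma A.2, there is a finite sum $W_i$ of wall functions, with half-planes missing $B_i$, so close to $h$ on $B_{i+1}$ that $f_{i+1}=f_i+W_i$ satisfies the required inequality there.

Each disc meets only finitely many of the half-planes used. The function $f=f_0+\sum_iW_i$ equals $f_i$ on $B_i$, and hence satisfies (3.1). $\Box$

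## References

[BV] N. Berline and M. Vergne, Zéros d'un champ de vecteurs et classes caractéristiques équivariantes, *Duke Math. J.* 50 (1983), 539-549.

[CK] Y. Cho and M. K. Kim, Log-concavity of complexity one Hamiltonian torus actions, *C. R. Math. Acad. Sci. Paris* 350 (2012), 845-848.

[DH] J. J. Duistermaat and G. J. Heckman, On the variation in the cohomology of the symplectic form of the reduced phase space, *Invent. Math.* 69 (1982), 259-268; Addendum, *ibid.* 72 (1983), 153-158.

[G] W. Graham, Logarithmic convexity of push-forward measures, *Invent. Math.* 123 (1996), 315-322.

[GGK] V. Guillemin, V. Ginzburg and Y. Karshon, *Moment maps, cobordisms, and Hamiltonian group actions*, Amer. Math. Soc., Providence, 2002, Chap. 4.

[GLS] V. Guillemin, E. Lerman and S. Sternberg, On the Kostant multiplicity formula, *J. Geom. Phys.* 5 (1988), 721-750.

[HK] M. Harada and Y. Karshon, Localization for equivariant cohomology with varying polarization, arXiv:1012.3727.

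[He] S. Helgason, *The Radon transform*, 2nd ed., Birkhäuser, Boston, 1999.

[HNP] J. Hilgert, K.-H. Neeb and W. Plank, Symplectic convexity theorems and coadjoint orbits, *Compositio Math.* 94 (1994), 129-180.

[K1] Y. Karshon, Example of a non-log-concave Duistermaat-Heckman measure, *Math. Res. Lett.* 3 (1996), 537-540.

[K2] Y. Karshon, Moment maps and non-compact cobordisms, *J. Differential Geom.* 49 (1998), 183-201.

[L] M. Libine, Integrals of equivariant forms over non-compact symplectic manifolds, arXiv:math/0411638.

[Ma] J. Martens, Equivariant volumes of non-compact quotients and instanton counting, arXiv:math/0609841.

[Mc] D. McDuff, The moment map for circle actions on symplectic manifolds, *J. Geom. Phys.* 5 (1988), 149-160.

[P1] P.-E. Paradan, The moment map and equivariant cohomology with generalized coefficients, *Topology* 39 (2000), 401-444.

[P2] P.-E. Paradan, Jump formulas in Hamiltonian geometry, arXiv:math/0411306.

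[PW] E. Prato and S. Wu, Duistermaat-Heckman measures in a non-compact setting, *Compositio Math.* 94 (1994), 113-128.
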